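# Optimal Entropy Compression in Quantum Bits with Nearly Minimal Circuits and No Ancillas

Claude

*Autonomous unpublished manuscript*

## Abstract

The optswaps maximize the bias of one qubit in a register of $n$ mixed qubits, but the circuits proposed for them grow exponentially with $n$. We show that for arbitrary unequal biases they can be performed exactly with $O(n^2\log^5 n)$ two-qubit gates, in depth $O(n\log^6 n)$, using no qubits outside the register. Both bounds are optimal up to logarithmic factors: for some biases, every optimal compression needs $\Omega(n^2/\log n)$ gates. We then give ancilla-free circuits that sort the whole spectrum, and that follow any number of rounds of the partner pairing algorithm, to relative error $\delta$. Their size is polynomial in $n$, the number of rounds, the total log-bias and $1/\delta$. For equal biases the closed-system sort is exact and takes $O(n^3\log n)$ gates. Finally, exact optimal cooling of two qubits has no polynomial-size circuits unless a complexity-theoretic collapse occurs.

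## 1 Motivation

A quantum computer needs a supply of nearly pure qubits [1]. Algorithmic cooling provides them by moving entropy from some qubits of a register into the others [2, 3]. Such a routine cannot assume pure work qubits, since these are what it is meant to produce. Its proper cost is therefore the size of a circuit acting on the mixed register alone.

We begin with closed systems. Pande [4] introduced the *optswaps*, a set of exchanges between complementary basis states, and conjectured that they maximize the bias of a target qubit for arbitrary initial biases. Xuereb et al. [5] proved that these exchanges are optimal and described them by a linear inequality. Their cost has remained a problem. The NB-MaxComp circuit of [4] spends one block of multiply controlled gates on each exchange, and there can be nearly $2^{n-2}$ exchanges. Bassman Oftelie et al. [6] expected exponential growth even for identical qubits. They left open whether slower growth is possible, and how to find an optimal cooling circuit of minimal size.

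Circuit theory gives partial answers. Equal biases lead to a symmetric Boolean function, which can be evaluated with $O(n^2)$ gates and no work qubits [7], or in small depth with $O(\log n)$ pure ones [8]. The special weights $1,2,4,\dots$ lead to a comparator, which has linear size [9]. For general weights, a polynomial bound of large degree can be extracted from Barrington's theorem [10, 11], although we have not seen this stated for cooling. The first purpose of this paper is to determine the true cost. **For arbitrary biases it is $n^2$ gates in the worst case, up to logarithmic factors, and no ancillas are needed** (Theorems 1 and 3).

Cooling several qubits [12] calls for sorting the whole spectrum. So does heat-bath cooling [13], where the optimal partner pairing algorithm (PPA) alternates a SORT with a reset [14]. It has been noted that each SORT could need exponentially many gates [15], and there is numerical evidence for such growth [16]. For equal biases, Cleve and DiVincenzo [17] sort with $O(n^3)$ gates, but use $O(\sqrt n)$ pure qubits. Our second purpose is to give ancilla-free polynomial-size circuits for these tasks (Theorem 2), and to explain why an approximation enters as soon as there are two targets (Theorem 4).

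Section 2 reduces the optswaps to the sign of a linear form, and Section 3 evaluates that sign without ancillas. Section 4 treats the whole register and the heat bath. Section 5 proves the lower bounds, and Section 6 is a discussion.

## 2 General Compression Subroutine

Qubit $i$ has bias $\epsilon_i\in[0,1)$ and state $\mathrm{diag}(1+\epsilon_i,\,1-\epsilon_i)/2$. Define its *gap* $w_i$ and the total gap $E$ by
$$w_i=\ln\frac{1+\epsilon_i}{1-\epsilon_i},\qquad E=\sum_{i=1}^n w_i .$$
The product state $\rho$ has diagonal entries $\lambda(x)=e^{-w\cdot x}/Z$ for $x\in\{0,1\}^n$. The target is qubit 1, and $\Pi_0$ projects it onto $|0\rangle$. We write $\bar x$ for the bitwise complement of $x$, and $\Pi_H$ for the projector onto a set $H$ of strings.

**Definition 1** [4]. The *optswaps* exchange $|0z\rangle$ and $|1\bar z\rangle$ for every $z\in\{0,1\}^{n-1}$ with $\lambda(0z)<\lambda(1\bar z)$.

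**Definition 2.** A *circuit* consists of arbitrary one- and two-qubit gates. It is *ancilla-free* if it acts only on the register. It *realizes* a permutation $\pi$ if it maps each $|x\rangle$ to $|\pi(x)\rangle$ up to a phase. A circuit *with clean ancillas* may use further qubits that start and end in $|0\rangle$.

The phases have no effect on a diagonal state, so realizing $\pi$ gives exactly the same output as $\pi$ itself.

### 2.1 Optimality

We use a quantitative form of Ky Fan's principle.

**Lemma 1.** Suppose that $\lambda(x)\ge\lambda(x')+\gamma$ for all $x\in H$ and $x'\notin H$, where $\gamma\ge0$. Then every projector $P$ of rank $|H|$ satisfies
$$\mathrm{Tr}\,\rho\Pi_H-\mathrm{Tr}\,\rho P\ \ge\ \tfrac{\gamma}{2}\,\|\Pi_H-P\|_F^2 .$$

*Proof.* Since the ranks agree, $\sum_{x\in H}(1-P_{xx})=\sum_{x\notin H}P_{xx}=\frac12\|\Pi_H-P\|_F^2$. The left side of the claim equals $\sum_{x\in H}\lambda(x)(1-P_{xx})-\sum_{x\notin H}\lambda(x)P_{xx}$. Bound $\lambda$ by its minimum in the first sum and by its maximum in the second. ∎

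This gives a short proof of the known optimality [5]. The product $\lambda(x)\lambda(\bar x)=e^{-E}/Z^2$ does not depend on $x$. Hence the larger entry of each complementary pair is at least $e^{-E/2}/Z$, and the smaller is at most this value. The optswaps put the larger entry of every pair in the range of $\Pi_0$. By Lemma 1 with $P=U^\dagger\Pi_0U$, no unitary $U$ does better.

### 2.2 The optswaps as a sign

Index $z$ by $2,\dots,n$. The condition in Definition 1 reads
$$S(z):=\sum_{i\ge2}w_i(2z_i-1)-w_1>0. \tag{1}$$
Let $f(z)=1$ when (1) holds, and $f(z)=0$ otherwise. Let $F$ be the fan-out, consisting of a CNOT from qubit 1 to every other qubit. It fixes $|0z\rangle$ and sends $|1\bar z\rangle$ to $|1z\rangle$. Therefore
$$\text{optswaps}=F\cdot\big(\text{flip qubit 1 if } f(z)=1\big)\cdot F. \tag{2}$$

A fan-out onto $m$ qubits needs only $O(m)$ gates and depth $O(\log m)$, without ancillas. Indeed, let $C$ be a binary tree of CNOTs that maps $10\dots0$ to $11\dots1$. Apply $C^{-1}$, then one CNOT onto the first of the $m$ qubits, then $C$.

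**Definition 3.** A Boolean function has *precision* $b$ if there is a form $L(z)=v_0+\sum_i v_iz_i$ with integer coefficients and $|v_0|+\sum_i|v_i|\le2^b$, such that $L$ never vanishes and is positive exactly where the function equals 1. The precision of a register is that of its function $f$.

Fixing some variables does not increase the precision. We use three estimates.

* **Arbitrary real biases.** Every threshold function of $n$ variables has integer weights and threshold of modulus $2^{O(n\log n)}$ [18]. Replacing an integer form $L$ by $2L-1$ removes its zeros. Thus $b=O(n\log n)$ for every register.
* **Commensurate gaps.** If the gaps are integer multiples of a common unit and sum to $W\ge1$ units, the form $2S-1$, with $S$ in these units, gives $b\le\log_2W+3$.
* **Rational biases.** If the biases have $B$-bit denominators, then $e^{S(z)}$ is a ratio of two integers below $1/\sigma$, where $\sigma=2^{-n(B+1)}$. So $S(z)=0$ or $|S(z)|\ge\sigma$. Rounding the coefficients of $S-\sigma/2$ yields, in polynomial time, a form with $b=O(nB)$.

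## 3 NB-MaxComp without Ancillas

**Theorem 1.** For a register of precision $b$, with $2\le b\le 2^n$, the optswaps are realized by an ancilla-free circuit with
$$O(nb\log n\,\log^3b)\ \text{gates and depth}\ O(b\log^2n\,\log^3b).$$
The circuit can be written down in polynomial time from the form $L$. In particular, for all real biases, optimal compression takes $O(n^2\log^5n)$ gates and depth $O(n\log^6n)$.

The obstacle is that $L(z)$ can have more binary digits than the register has qubits, and every qubit already holds an input. We first replace $L$ by a list of six-bit estimates, each computed on borrowed input bits. We then find the first decisive estimate with $\log_2\log_2 b+O(1)$ clean qubits. Finally we remove those qubits.

In Sections 3.1 and 3.2, $L$ is a form as in Definition 3 on $m\ge32$ variables.

### 3.1 Coarse estimates on borrowed qubits

Examining a large sum modulo successive powers of two goes back to phase estimation [19] and to the simulation of large threshold weights [20]. Taking differences on a borrowed register is a device of catalytic computation [21]. What makes it work here is that the estimate may depend on the borrowed bits, provided it is accurate for all their values.

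**Lemma 2.** For each integer $l\ge0$ there is a function $\Phi_l:\{0,1\}^m\to\mathbb Z_{64}$ such that, for all $z$,
$$\operatorname{dist}\!\left(\frac{\Phi_l(z)}{64}-\frac{L(z)}{2^{l+2}},\ \mathbb Z\right)<\frac1{16}. \tag{3}$$
Moreover, the map $|z\rangle|\varphi\rangle\mapsto|z\rangle|\varphi+\Phi_l(z)\rangle$ has an exact circuit on these $m+6$ qubits, with $O(m\log m)$ gates and depth $O(\log^2m)$.

*Proof.* Choose $M=2^q$ with $64m\le M<128m$. Let $\alpha_i$ be an integer nearest to $Mv_i/2^{l+2}$. Split the variables into halves $A$ and $B$. Each half has at least $q$ elements, because $m\ge32$.

Put $s_A=\sum_{i\in A}\alpha_iz_i$. Regard $q$ of the qubits of $B$ as a register $R$, holding an unknown integer $r$ modulo $M$. Write $\mathrm{top}(r)=\lfloor64r/M\rfloor$ for its six leading bits. Perform these steps:

1. Subtract $\mathrm{top}(R)$ from $\varphi$.
2. Add $s_A$ to $R$ modulo $M$.
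3. Add $\mathrm{top}(R)$ to $\varphi$.
4. Subtract $s_A$ from $R$ modulo $M$.

They restore $z$ and add
$$\lfloor64(r+s_A)/M\rfloor-\lfloor64r/M\rfloor \pmod{64}$$
to $\varphi$. For every $r$, this integer differs from $64s_A/M$ by less than 1.

Repeat with $A$ and $B$ exchanged, and then add an integer nearest to $64v_0/2^{l+2}$. Call the total $\Phi_l(z)$. It depends only on $z$, since the borrowed bits are bits of $z$. The error in (3) is less than
$$\frac2{64}+\frac m{2M}+\frac1{128}\le\frac3{64}.$$

Steps 1 and 3 act on twelve qubits and cost $O(1)$ gates. For steps 2 and 4 we use Fourier addition [22]. The transform of $R$ costs $O(q^2)$ gates. In the Fourier basis $|k\rangle$, the addition is the phase
$$\prod_{j=0}^{q-1}\ \prod_{i\in A}e^{2\pi \mathrm i\,\alpha_i2^jz_ik_j/M}.$$
We have $z_ik_j=\frac12\big(z_i+k_j-(z_i\oplus k_j)\big)$. For fixed $j$, the inner product is therefore implemented by one-qubit phase gates and two fan-outs from $k_j$ onto $A$, as in [8]. This takes $O(m)$ gates and depth $O(\log m)$ for each of the $q$ values of $j$. ∎

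Represent $\Phi_l(z)$ in $\{-32,\dots,31\}$ and define the *test*
$$\tau_l(z)=\begin{cases}\operatorname{sgn}\Phi_l(z),&|\Phi_l(z)|\ge4,\\ 0,&\text{otherwise.}\end{cases}$$

**Lemma 3.** The list $\tau_b(z),\tau_{b-1}(z),\dots,\tau_0(z)$ has a nonzero entry, and its first nonzero entry equals $\operatorname{sgn}L(z)$.

*Proof.* Suppose that $|L(z)|\le2^l$, as is true for $l=b$. Put $u=L(z)/2^{l+2}$. Then $|u|\le\frac14$ and $|\Phi_l/64|\le\frac12$. The nearest integer in (3) must therefore be zero, so $|\Phi_l/64-u|<\frac1{16}$.

If $|\Phi_l|\ge4$, then $u$ has the sign of $\Phi_l$. Otherwise $|u|<\frac18$, so $|L(z)|<2^{l-1}$ and the argument continues with $l-1$. The second case is impossible at $l=0$, since $|L(z)|\ge1$. ∎

### 3.2 The first decisive test

Tests after the first nonzero one carry no reliable information and must be disabled reversibly. A counter for this would need about $\log_2b$ clean qubits, which is too many for Section 3.3. We use a pointer with only $O(\log b)$ *states*. The rotations below adapt the OR reduction of Høyer and Špalek [23].

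Put
$$D=\lceil\log_2(b+1)\rceil,\qquad k=\lceil\log_2(2D+1)\rceil+7.$$

**Lemma 4.** There is a circuit on $z$ and $k$ further qubits which, when these start in $|0^k\rangle$, writes $[L(z)>0]$ exactly on one of them and restores everything else. It has $O\big(bD^2(m\log m+k^2)\big)$ gates and depth $O\big(bD^2(\log^2m+k^2)\big)$.

*Proof.* The workspace consists of six qubits for $\varphi$, an output qubit $o$, and a pointer with orthonormal states
$$|0\rangle,\quad |a_1\rangle,\dots,|a_D\rangle,\quad |p_1\rangle,\dots,|p_D\rangle .$$
We use two kinds of *primitive*:

* a rotation between two pointer states, applied if $\tau_l\neq0$;
* a flip of $o$, applied if the pointer is $|0\rangle$ and $\tau_l=+1$.

Each primitive computes $\Phi_l$, applies at most 64 two-level unitaries on the workspace, and uncomputes $\Phi_l$. A two-level unitary on $k$ qubits costs $O(k^2)$ gates without ancillas [24, Corollary 7.6]. A primitive thus has size $O(m\log m+k^2)$ and depth $O(\log^2m+k^2)$. For fixed $z$, it acts only on the pointer and $o$.

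Pad the list of tests with zeros to length $2^D$.

*Parking the pointer.* Let $I$ be a block of $2^{h-1}$ consecutive tests, where $1\le h\le D$, and let $N$ be the number of nonzero tests in it. For $j=1,\dots,h$, let $G_j$ be the rotation by $\pi N/2^j$ in the plane of $|0\rangle$ and $|a_j\rangle$. It is a product of $2^{h-1}$ primitives, each of angle $\pi/2^j$.

Put $V=G_h\cdots G_1$. Each state $|a_j\rangle$ is involved in only one factor, so
$$\langle0|V|0\rangle=\prod_{j=1}^h\cos\frac{\pi N}{2^j}.$$
If $N=0$, then $V$ is the identity. If $N>0$, then $N$ is an odd multiple of $2^{j-1}$ for some $j\le h$. That factor vanishes, and $V|0\rangle$ lies in the span of the states $|a_j\rangle$.

Let $X_h$ exchange $|0\rangle$ and $|p_h\rangle$, and set $K_I=X_hV^\dagger X_hV$. Then
$$K_I|0\rangle=\begin{cases}|0\rangle,&N=0,\\ |p_h\rangle,&N>0,\end{cases} \tag{4}$$
and $K_I$ fixes $|p_{h'}\rangle$ for every $h'\ne h$.

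*The recursion.* We define a circuit $Q_J$ for each dyadic block $J$ of $2^h$ tests. For $h=0$ it is the primitive that flips $o$. For $h\ge1$, let $I$ and $I'$ be the first and second halves of $J$, and put
$$Q_J=K_I^\dagger\,Q_{I'}\,K_I\,Q_I .$$
Let $g_J=1$ if $J$ contains a nonzero test and the first such test is $+1$. Otherwise let $g_J=0$. We claim that

1. $Q_J|0\rangle|o\rangle=|0\rangle|o\oplus g_J\rangle$;
2. $Q_J$ fixes $|p_{h'}\rangle|o\rangle$ for all $h'>h$.

Both statements hold for $h=0$, and the second passes directly through the recursion. For the first, $Q_I$ adds $g_I$ to $o$. If all tests in $I$ vanish, then $K_I$ is the identity and $Q_{I'}$ adds $g_{I'}$. Otherwise (4) moves the pointer to $|p_h\rangle$, where $Q_{I'}$ acts trivially, and $K_I^\dagger$ brings it back. In both cases $g_J$ has been added.

By Lemma 3, the circuit for the whole list has the required action. The number $t(h)$ of primitives and exchanges satisfies $t(h)=2t(h-1)+O(h2^h)$. Hence $t(D)=O(2^DD^2)=O(bD^2)$. ∎

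### 3.3 Removing the workspace

A set of input qubits is clean once we condition on its value [25]. We enforce the condition by a group commutator on the target, in the manner of [10, 24].

*Proof of Theorem 1.* We may assume that $n$ exceeds an absolute constant. Since $b\le2^n$, we have $k=O(\log n)$ and $m=n-1-k\ge32$. Write $z=(u,z')$, where $u$ consists of $k$ bits.

Fix $u_0\in\{0,1\}^k$. The function $z'\mapsto f(u_0,z')$ has precision $b$. Let $C$ first apply the NOT gates that turn $u_0$ into $0^k$, and then run Lemma 4 for this function, with the qubits of $u$ as workspace. Define the projectors
$$\Pi=C^\dagger\,|1\rangle\langle1|_o\,C,\qquad \Lambda=|u_0\rangle\langle u_0|\otimes\mathbb 1 .$$
Lemma 4 gives $\Pi|u_0,z'\rangle=f(u_0,z')|u_0,z'\rangle$. The range of $\Lambda$ is thus invariant under the Hermitian operator $\Pi$. It follows that $\Pi$ and $\Lambda$ commute, whatever $C$ does for other values of $u$.

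Let $X,Y,Z$ denote the Pauli matrices on the target, and put $R=e^{-\mathrm i\pi Y/4}$, so that $ZR^\dagger Z=R$. Consider two operations.

* $\mathcal A$ applies $R$ to the target, controlled by $\Pi$. It consists of $C$, one controlled gate and $C^\dagger$.
* $\mathcal B$ applies $Z$ to the target, controlled by $\Lambda$. It costs $O(k^2)$ gates.

On the joint eigenspaces of $\Pi$ and $\Lambda$,
$$\mathcal B\mathcal A^\dagger\mathcal B\mathcal A=\begin{cases}R^2=-\mathrm iY,&\Pi=\Lambda=1,\\ \mathbb 1,&\text{otherwise.}\end{cases}$$
This commutator flips the target, up to a sign, exactly when $u=u_0$ and $f(z)=1$. The product of the commutators over all $u_0$ realizes the middle factor of (2).

There are $2^k=O(D)$ values of $u_0$, and each uses $C$ or $C^\dagger$ four times. The total size is $O(bD^3\,n\log n)$ and the depth is $O(bD^3\log^2n)$. Every gate is given explicitly in terms of $L$. The last assertion of the theorem follows from $b=O(n\log n)$. ∎

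If a small error is acceptable, the size becomes nearly linear.

**Corollary 1.** For $0<\delta\le1$, the target's excited population can be brought within a factor $e^\delta$ of its minimum by an ancilla-free circuit with $O(nb\log n\log^3b)$ gates, where $b=O(\log(n+nE/\delta))$.

*Proof.* Round each gap to a nearest multiple of $\delta/n$, and use the optswaps of the rounded register. Its gaps sum to at most $n+nE/\delta$ units. Each weight $e^{-w\cdot x}$ changes by a factor within $e^{\pm\delta/2}$. A set of $2^{n-1}$ strings of least rounded weight therefore has true weight at most $e^\delta$ times the minimum. ∎

## 4 Register and Open-System Compression

Identify strings with integers, taking the first qubit as most significant. Sorting the diagonal into non-increasing order maximizes, for every $j$ at once, the probability that the first $j$ qubits are all 0. We build this sort from a single operation.

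### 4.1 Interval reversal

**Lemma 5.** On $j\ge2$ qubits, the permutation that reverses a given interval of integers and fixes all other integers is realized ancilla-free with $O(j\log j)$ gates.

*Proof.* We first realize addition of a constant modulo $2^j$. Häner, Roetteler and Svore [26] add a constant to a $j$-bit register with $O(j\log j)$ gates and one borrowed qubit in an arbitrary state. To add an even constant, apply their circuit to the upper $j-1$ bits and borrow the lowest bit.

To add 1, first apply $-\mathrm iY$ to the top bit, controlled on all other bits being 1. This costs $O(j)$ gates [24, Lemma 7.9 and Corollary 7.4]. Then add 1 to the lower $j-1$ bits, borrowing the top bit.

Write an integer as $(t,u)$, with top bit $t$ and $0\le u<h=2^{j-1}$. Additions give two further operations.

* For $0\le c\le h$, subtract $c$ from the whole register and then add $c$ to $u$ alone. This flips $t$ exactly when $u<c$.
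* Flip $t$, and subtract 1 from the $j$-bit integer that has $u$ as its upper bits and $t$ as its *lowest* bit. The net effect is $(t,u)\mapsto(t,u-t\bmod h)$, as in [26].

Let the interval start at $a$ and have length $2c+g$, with $g\in\{0,1\}$. Then $c+g\le h$. The reversal exchanges $a+c-1-i$ with $a+c+g+i$ for $0\le i<c$.

Add $h-a-c$ to the register. The $i$-th pair becomes $(0,h-1-i)$ and $(1,g+i)$. Complement $u$ if $t=0$ and, when $g=1$, subtract $t$ from $u$. The pair is now $(0,i)$ and $(1,i)$. Flip $t$ if $u<c$, and undo the preceding steps. ∎

A list made of $s$ constant blocks can be sorted with at most $s$ reversals. Reverse from the first unsorted position to the end of a block of largest remaining value. This puts that block in place and keeps all other blocks contiguous.

### 4.2 Register compression subroutine

**Definition 4.** A *schedule* starts from an empty register and consists of steps of two kinds:

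* *adjoin* an independent qubit of given gap, and sort the diagonal of the enlarged register;
* *discard* the last qubit.

Adjoining $n$ qubits sorts their product state. A round of the PPA with $r$ reset qubits consists of $r$ discards followed by $r$ adjoining steps. The gaps may differ from qubit to qubit and from round to round.

**Theorem 2.**

(a) A product state of $n$ qubits with $s$ distinct eigenvalues is sorted exactly by an ancilla-free circuit with $O(n^2s\log n)$ gates. For equal biases this is $O(n^3\log n)$.

(b) Consider a schedule on at most $n$ qubits that adjoins $T$ qubits in all, with total gap $E$. For $0<\delta\le1$, its sorts can be replaced by ancilla-free circuits of total size
$$O\big(T^2(1+E/\delta)\,n\log n\big),$$
so that after every step each diagonal entry is within a factor $e^{\pm\delta}$ of its ideal value.

*Proof.* (a) Let $\nu$ be the sorted diagonal of the qubits treated so far. It has at most $s$ constant blocks, since the subset sums of some of the gaps are among the subset sums of all of them. Place the next qubit, with populations $p$ and $1-p$, in the leading position. The diagonal becomes the concatenation $(p\nu,(1-p)\nu)$, which has at most $2s$ blocks. Sort it with Lemma 5. There are $n$ such steps. For equal biases, $s\le n+1$.

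(b) We control the number of blocks by rounding, as is done in approximate knapsack counting [27]. Put $\kappa=1+\delta/T$. The circuits are chosen using a classical list $\nu$, initially $(1)$.

> **Algorithm: Register Compression**
>
> *To discard:* trace out the last qubit, and replace $\nu$ by its sums over consecutive pairs.
>
> *To adjoin* a qubit with populations $p$ and $1-p$:
> 1. Round each entry of $\nu$ down to an integer power of $\kappa$.
> 2. Move the new qubit to the leading position, and replace $\nu$ by $(p\nu,(1-p)\nu)$.
> 3. Sort $\nu$ by reversals, applying each reversal to the register as well.

After every step, $\nu$ is non-increasing. Let $\lambda$ be the ideal diagonal and $\mu$ the diagonal actually produced. After $j$ adjoining steps we have, entry by entry,
$$\nu\le\lambda\le\kappa^j\nu,\qquad \nu\le\mu\le\kappa^j\nu. \tag{5}$$
Indeed, rounding costs one factor $\kappa$. Adjoining an independent qubit and summing pairs both preserve the inequalities. The lists $\mu$ and $\nu$ undergo the same permutation. Finally, an entrywise inequality between two lists remains true when each is sorted, which handles $\lambda$. Since $\kappa^T\le e^\delta$, (5) gives the stated accuracy.

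Adjoining a qubit raises $\ln(\max\lambda/\min\lambda)$ by its gap, and discarding does not raise it. So this quantity never exceeds $E$. By (5), the corresponding quantity for the rounded list is at most $E+\delta$. That list therefore has at most
$$1+\frac{E+\delta}{\ln\kappa}=O\big(T(1+E/\delta)\big)$$
blocks. Each of the $T$ adjoining steps uses at most twice this number of reversals, and at most $n$ SWAP gates. Lemma 5 completes the count. ∎

Storing $\nu$ as blocks avoids ever listing $2^n$ entries. For bounded gaps, (b) sorts a closed register with $O(n^4\log n/\delta)$ gates. With one reset qubit, it follows $t$ rounds of the PPA with $O((n+t)^3n\log n/\delta)$ gates.

### 4.3 Example: identical qubits

Take three qubits with populations $p$ and $q=1-p$. When the third is adjoined, the diagonal is
$$(p^3,\ p^2q,\ p^2q,\ pq^2,\ p^2q,\ pq^2,\ pq^2,\ q^3).$$
Reversing the interval $\{3,4\}$ sorts it. This is the familiar exchange $|011\rangle\leftrightarrow|100\rangle$.

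In general, let $P_j$ be the circuit of Theorem 2(a) for $j$ identical qubits of positive bias. It orders strings by Hamming weight. Then
$$(P_M^{-1}\otimes P_{n-M}^{-1})\,P_n$$
assigns the largest eigenvalues to the strings of lowest weight on the first $M$ qubits. Within each such string, it assigns them in order of the weight of the remaining qubits. This is the ergotropic permutation for $M$ targets of [12] and, for $M=1$, the minimal-work protocol of [6]. Both therefore have ancilla-free circuits of size $O(n^3\log n)$.

## 5 Complexity

### 5.1 One target

The following bound applies to every optimal unitary, not just the optswaps.

**Theorem 3.** Let $n\ge8$, and let $c$ be an integer with $2\le c\le n/2$. There is a register of precision at most $c+\lceil\log_2 4n\rceil$ for which every circuit that maximizes the target's bias has $\Omega(nc/\log n)$ gates, even with clean ancillas. In particular, some registers need $\Omega(n^2/\log n)$ gates, and depth $\Omega(n/\log n)$ without ancillas.

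*Proof.* Give qubits $2,\dots,c+1$ the gaps $1,2,\dots,2^{c-1}$. Give each of the remaining $n-1-c\ge3$ *free* qubits any integer gap in $[2^{c-1},2^c)$. Put
$$W=\sum_{i\ge2}w_i,\qquad w_1=W-2^{c+1}+1>0 .$$
Then
$$S(z)=2^{c+1}-1-2\sum_{i\ge2}w_i(1-z_i).$$
This is always odd. The moduli of its coefficients sum to $E+2W\le4n2^c$, which gives the stated precision.

Let $z$ vanish on one free qubit $j$, and otherwise only on qubits among $2,\dots,c+1$, of total gap $y$. Then $f(z)=1$ exactly when $y\le2^c-1-w_j$. So $f$ determines all the free gaps. We obtain $2^{(c-1)(n-1-c)}$ different sets
$$H=\{x:\lambda(x)>\lambda(\bar x)\}.$$
There are no ties, so Lemma 1 applies with $\gamma>0$. Every optimal unitary $U$ thus satisfies $U^\dagger\Pi_0U=\Pi_H$.

Suppose that all these registers have optimal circuits with $g$ gates. Such a circuit touches at most $n+2g$ qubits. Replace each gate by a point of a fixed net in $U(4)$, of mesh $1/(5g)$ in operator norm and size $(O(g))^{32}$. This moves the observable $U^\dagger\Pi_0U$, with ancillas set to zero, by at most $2/5$. Distinct projectors $\Pi_H$ are at distance 1, so they give distinct discretized circuits. Hence
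$$\big[(n+2g)^2\,(O(g))^{32}\big]^g\ \ge\ 2^{(c-1)(n-1-c)},$$
and $g=\Omega(nc/\log n)$.

For the last assertions, take $c=\lfloor n/2\rfloor$ and note that an ancilla-free layer has at most $n$ gates. ∎

Multiplying all gaps by a common positive factor does not change $H$, so the bound holds at any temperature scale. Taking $c=b-\lceil\log_24n\rceil$ shows that Theorem 1 is tight up to logarithmic factors throughout $2\log_24n\le b\le n/2$.

### 5.2 Two targets

For one target, the symmetry $x\mapsto\bar x$ identifies the larger half of the spectrum. The largest quarter has no such description. We show that a circuit which compresses it would certify the answer to a hard counting problem.

**Theorem 4.** Suppose that there is a polynomial $p$ with the following property. For every register and every $0<\delta<1/2$, some circuit with at most $p(n,\log(1/\delta))$ gates, possibly with clean ancillas, puts the first two qubits in $|00\rangle$ with probability within $\delta$ of the unitary optimum. Then
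$$\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\mathsf{QMA}},$$
where $\mathsf{QMA}$ is the promise class. If the circuits can be made of NOT, CNOT and Toffoli gates, the polynomial hierarchy collapses to $\Sigma_2^p$.

The hypothesis holds in particular if exactly optimal circuits of polynomial size exist. The circuits need not be efficiently constructible.

*Proof.* Given positive integers $u_1,\dots,u_m$ and $a$, it is $\#\mathsf P$-hard to compute
$$N=\#\{x\in\{0,1\}^m:u\cdot x=a\}$$
(see [28]). Appending one weight larger than $2a$ leaves $N$ unchanged, so we may assume that $\sum_iu_i\ge2a+1$. Put $M=2^m$. We construct a certificate for the statement $N=K$, where $0\le K\le M$.

*A set whose size tests the count.* For $x\in\{0,1\}^m$ and an $m$-bit integer $y$, define
$$\eta(x,y)=M\,u\cdot x+y,\qquad \Gamma=M\Big(1+\sum_iu_i\Big),\qquad G(r)=\#\{(x,y):\eta(x,y)<r\}.$$
Complementing all bits sends $\eta$ to $\Gamma-1-\eta$. Also, $x\neq0$ implies $\eta\ge M$. For integer $r$ we therefore have
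$$G(r)+G(\Gamma-r)=M^2,\qquad G(K)=K,\qquad G(Ma+1)-G(Ma)=N .$$

Put $\theta=\Gamma-Ma-1$, so that $\theta>Ma+K$. Add two bits $s$ and $t$, with positive weights $A=\theta-Ma$ and $B=\theta-K$. On $n=2m+2$ bits, define
$$H=\{(s,t,x,y):As+Bt+\eta(x,y)<\theta\}.$$
Since $\theta-A-B<0$,
$$|H|=G(\theta)+G(Ma)+G(K)=2^{n-2}-N+K. \tag{6}$$

*A small circuit exists when $N=K$.* Let $\Omega$ be the sum of all $n$ weights. Take the gaps to be these weights divided by $\Omega$. Then $E=1$, and every eigenvalue is at least $2^{-n}/e$. Lemma 1 applies to $H$ with $\gamma=2^{-n}/(3\Omega)$.

Choose $\delta=\gamma/200$. Then $\log(1/\delta)$ is polynomial in the length of the instance. If $N=K$, then $|H|=2^{n-2}$ by (6). The hypothesis and Lemma 1 give a polynomial-size circuit $U$ with
$$\|U^\dagger\Pi_{00}U-\Pi_H\|\le\tfrac1{10}, \tag{7}$$
where $\Pi_{00}$ projects the first two qubits onto $|00\rangle$. Approximate this circuit to error $1/10$ over a fixed finite gate set [29]. The result is the certificate.

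*Checking the certificate.* Given an $n$-qubit witness, measure only whether it lies in $H$. Run the proposed circuit with zeroed ancillas, and measure. Report a *fault* unless the ancillas are zero and the first two qubits read $00$ exactly when the first measurement reported membership in $H$.

For the certificate above, (7) bounds the fault probability by $(1/5)^2$ for every witness.

If $N\ne K$, then every circuit has a witness with fault probability 1. Suppose first that $|H|>2^{n-2}$. The fault-free outputs for members of $H$ span only $2^{n-2}$ dimensions. Hence some nonzero vector in the range of $\Pi_H$ is mapped orthogonally to all of them. If $|H|<2^{n-2}$, apply the same argument to the complement of $H$, whose size exceeds $3\cdot2^{n-2}$.

A nondeterministic machine can now simulate $\mathsf P^{\#\mathsf P}$. It guesses each count together with a certificate, and asks a $\mathsf{QMA}$ oracle whether a fault can be produced. A wrong count is always rejected, and a right count has an accepted certificate. Queries outside the promise occur only for right counts, so they do no harm.

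For classical reversible circuits, both projectors in (7) are diagonal, and hence equal. The absence of faults is then a $\mathsf{coNP}$ statement about basis strings, and it implies $|H|=2^{n-2}$. Thus $\mathsf P^{\#\mathsf P}\subseteq\Sigma_2^p$. Toda's theorem, $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$ [30], gives the collapse. ∎

## 6 Discussion

Optimal compression into one qubit needs neither exponentially many gates nor a pure workspace. Its worst-case size lies between $n^2/\log n$ and $n^2\log^5n$, and its ancilla-free depth between $n/\log n$ and $n\log^6n$. This settles the growth question of [6], for arbitrary biases and up to logarithmic factors.

The dependence on accuracy separates one target from two. For one target, the cost is nearly linear in $\log(1/\delta)$ and stays polynomial in $n$ even at $\delta=0$. For two or more, Theorem 2 gives a cost linear in $1/\delta$. Theorem 4 shows that, already for two targets, a bound polynomial in $\log(1/\delta)$ would have unlikely consequences. That obstruction is conditional, and the assumption needed for general quantum circuits is less standard than the one needed for reversible circuits.

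The bounds are asymptotic, and assume noiseless gates and all-to-all connectivity. The constants in Theorem 1 are large, so direct synthesis will remain preferable for small registers. Theorem 2 reduces the gate cost of polynomially many PPA rounds from exponential to polynomial, but it does not reduce the number of rounds needed to approach the heat-bath limit. It would be interesting to close the remaining logarithmic gap, and to follow the PPA at a cost per round that grows only logarithmically with the number of rounds.
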